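\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\inp}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title[Positive Extensions and Logmodular Algebras]{A Limit Formula for
Positive Extensions of Representations of Logmodular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Paulsen and Raghupathi on
positive extensions of those representations of a logmodular algebra that
are contractive on rows and columns of length two. The extension is the
norm limit of an explicit sequence, and a single estimate shows that the
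limit exists, is linear and is positive. In a separate section we average
the same sequence to show that every contractive representation of a
logmodular uniform algebra is completely contractive.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\A$ is a unital subalgebra of a unital $C^*$-algebra $\B$ and
that $\rho:\A\to B(\Hil)$ is a \emph{representation}, that is, a contractive
homomorphism with $\rho(1)=I$. Arveson~\cite{Ar} showed that $\rho$ dilates
to a $*$-representation of $\B$ exactly when it is completely contractive,
or equivalently, when it has a completely positive extension to $\B$. For
commutative $\B$ a positive extension is enough. One therefore wants to know
how little has to be assumed about $\rho$ in order to extend it to a
positive map.

For logmodular uniform algebras, Foias and Suciu~\cite{FS} found that it
suffices for $\rho$ to be contractive on rows and columns with two entries.
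Paulsen and Raghupathi~\cite[Theorem~4.6]{PR} carried this over to
logmodular subalgebras of arbitrary unital $C^*$-algebras. Under the same
hypothesis, they proved that $\rho$ has exactly one positive extension
$\Phi$ obeying the Schwarz inequalities $\Phi(a^*a)\ge\rho(a)^*\rho(a)$ and
$\Phi(aa^*)\ge\rho(a)\rho(a)^*$ on $\A$, and that no other extension can be
completely positive.

Their proof, which is the only one that we know of, builds $\Phi$ one vector
at a time. For $h\in\Hil$, the maps $a\mapsto\rho(a)h$ and
$a^*\mapsto\rho(a)^*h$ are shown to be completely bounded into column
Hilbert space. A noncommutative Pietsch domination theorem, derived from
Arveson's extension theorem, provides a dominating positive functional for
each map. One differentiation argument shows that the two functionals agree,
and a second shows that they obey the parallelogram law in $h$. The
Jordan--von Neumann argument then turns the resulting quadratic forms into
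operators.

Here we write $\Phi$ down directly. Given a selfadjoint $x\in\B$,
logmodularity provides invertible elements $a_n$ of $\A$ with
$a_n^*a_n-n\to x$, and we set
\[
\Phi(x)=\lim_{n\to\infty}\bigl(\rho(a_n)^*\rho(a_n)-n\bigr).
\]
The column hypothesis, applied to $a_n$, bounds sums of such expressions
from above. The row hypothesis, applied to $na_n^{-1}$, bounds them from
below. Convergence in norm, linearity and positivity all follow from these
two bounds. The proof occupies Sections~\ref{defs} and~\ref{main}. It uses
no extension or domination theorem, no compactness and no quadratic forms,
only the order on a $C^*$-algebra and the completeness of $B(\Hil)$.

Three ideas are borrowed. Playing $a$ against $a^{-1}$, to first order near
the scalars, goes back to Hoffman's proof that representing measures for
logmodular algebras are unique~\cite{Ho}. It was adapted to operator
algebras by Blecher and Labuschagne~\cite{BL} and lies behind both
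differentiation arguments in~\cite{PR}. In those papers it serves to compare
maps that are already known to exist, whereas we use it to construct the
map. The passage from two entries to three, and the observation that a
Schwarz inequality forces $\Phi$ to extend $\rho$, come from Theorem~4.2 and
Proposition~4.4 of~\cite{PR}. Each takes a few lines and is proved below.

Section~\ref{contractive}, which is not needed for this proof, considers the
same sequence when $\rho$ is only contractive. With the help of an invariant
mean we still obtain a positive extension, although we make no claim there
about the Schwarz inequalities for noncommutative $\B$. It follows that all
representations of $H^\infty(\mathbb D)$ are completely contractive, a
question recorded as open in~\cite{PR}, \cite{MP} and~\cite{Ju}.

\section{Definitions and the Approximating Sequence}\label{defs}

Throughout, $\A$ is a subalgebra, not necessarily closed, of a unital
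$C^*$-algebra $\B$, and $1\in\A$. We write $\B_{sa}$ for the selfadjoint
part of $\B$ and $\A^{-1}$ for the set of elements of $\A$ that have an
inverse in $\A$. Scalars are identified with multiples of the identity, and
positive maps are understood to be linear. The symbol $o(1)$ denotes a term
whose norm tends to zero. In an inequality it may be taken to be a real
scalar.

As in~\cite{BL}, $\A$ is \emph{logmodular} in $\B$ when every positive
invertible element of $\B$ is a norm limit of elements $a^*a$ with
$a\in\A^{-1}$. Since $(a^*a)^{-1}=a^{-1}(a^{-1})^*$, the algebra $\A^*$ is
then logmodular too. Standard examples are
$H^\infty(\mathbb D)\subseteq L^\infty(\mathbb T)$ and the upper triangular
operators on $\ell^2(\mathbb N)$.

A linear map $\rho:\A\to B(\Hil)$ is \emph{$C_k$-contractive} if it is
contractive on columns with $k$ entries. Explicitly, for
$c_1,\dots,c_k\in\A$ and real $t$,
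\[
\sum_{j=1}^k c_j^*c_j\le t\quad\Longrightarrow\quad
\sum_{j=1}^k\rho(c_j)^*\rho(c_j)\le t.
\]
It is \emph{$R_k$-contractive} if the same holds for rows, that is, with
$c_jc_j^*$ and $\rho(c_j)\rho(c_j)^*$ in the two sums. Both properties pass
to smaller $k$, because entries may be zero.

Now let $\A$ be logmodular and let $\rho:\A\to B(\Hil)$ be a unital
homomorphism. For every $x\in\B_{sa}$ and every integer $n>\norm{x}$, fix
$a_n=a_n(x)\in\A^{-1}$ with $\norm{a_n^*a_n-(n+x)}<1/n$, and define
\[
T_n(x)=\rho(a_n)^*\rho(a_n)-n,\qquad b_n=b_n(x)=na_n^{-1}\in\A.
\]

\begin{lemma}\label{pair}
For each $x\in\B_{sa}$, as $n\to\infty$,
\begin{align}
a_n^*a_n&=n+x+o(1), & \rho(a_n)^*\rho(a_n)&=n+T_n(x),\label{col}\\
b_nb_n^*&=n-x+o(1), & \rho(b_n)\rho(b_n)^*&\ge n-T_n(x).\label{row}
\end{align}
\end{lemma}

\begin{proof}
Line \eqref{col} restates the definitions. For \eqref{row}, note that any
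positive invertible $p$ satisfies
\[
n^2p^{-1}=(2n-p)+(p-n)^2p^{-1}.
\]
If $p=a_n^*a_n$, then the left side is $b_nb_n^*$, and the last term tends
to zero because $p-n$ stays bounded while $\norm{p^{-1}}\to0$. If
$p=\rho(a_n)^*\rho(a_n)$, then the left side is $\rho(b_n)\rho(b_n)^*$, and
the last term is positive.
\end{proof}

\section{Positive Extensions of Representations}\label{main}

In this section we prove the theorem of Paulsen and Raghupathi. Additivity
is a relation among three elements, so we begin with rows and columns of
length three. The argument is that of~\cite[Theorem~4.2]{PR}.

\begin{lemma}\label{three}
A $C_2$-contractive unital homomorphism $\rho$ of a logmodular algebra $\A$
is $C_3$-contractive. The same is true for rows.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=1}^3c_j^*c_j\le t$. Put $p=c_1^*c_1+c_2^*c_2$ and let
$\epsilon>0$. Approximating $p+\epsilon$, we find $d\in\A^{-1}$ with
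$p\le d^*d\le p+2\epsilon$. The column with entries $c_1d^{-1},c_2d^{-1}$ is
a contraction, hence so is its image under $\rho$, and this says that
$\sum_{j=1}^2\rho(c_j)^*\rho(c_j)\le\rho(d)^*\rho(d)$. Since
$d^*d+c_3^*c_3\le t+2\epsilon$, we obtain
\[
\sum_{j=1}^3\rho(c_j)^*\rho(c_j)
\le\rho(d)^*\rho(d)+\rho(c_3)^*\rho(c_3)\le t+2\epsilon.
\]
Let $\epsilon\to0$. For rows, apply this to the homomorphism
$a^*\mapsto\rho(a)^*$ of $\A^*$.
\end{proof}

The following estimate is the main step.

\begin{prop}\label{squeeze}
Let $\rho$ be an $R_2$- and $C_2$-contractive unital homomorphism of a
logmodular algebra $\A\subseteq\B$. Let $k\le3$, and suppose that
$x_1,\dots,x_k\in\B_{sa}$ and $\alpha,\beta\in\mathbb R$ satisfy
$\alpha\le\sum_jx_j\le\beta$. Then, as $\min_j n_j\to\infty$,
\[
\alpha-o(1)\le\sum_{j=1}^kT_{n_j}(x_j)\le\beta+o(1).
\]
\end{prop}

\begin{proof}
Write $N=\sum_jn_j$ and $S=\sum_jT_{n_j}(x_j)$. The left halves of
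\eqref{col} and \eqref{row} give
\[
\sum_ja_{n_j}(x_j)^*a_{n_j}(x_j)\le N+\beta+o(1),\quad
\sum_jb_{n_j}(x_j)b_{n_j}(x_j)^*\le N-\alpha+o(1).
\]
By Lemma~\ref{three}, the same scalar bounds hold after $\rho$ is applied to
each entry. The right halves of \eqref{col} and \eqref{row} now give
$N+S\le N+\beta+o(1)$ and $N-S\le N-\alpha+o(1)$.
\end{proof}

\begin{thm}[Paulsen--Raghupathi]\label{extension}
Suppose that $\A$ is logmodular in $\B$ and that $\rho:\A\to B(\Hil)$ is an
$R_2$- and $C_2$-contractive unital homomorphism. Then there is exactly one
positive map $\Phi:\B\to B(\Hil)$ that extends $\rho$ and satisfies
\begin{equation}\label{schwarz}
\Phi(c^*c)\ge\rho(c)^*\rho(c),\qquad\Phi(cc^*)\ge\rho(c)\rho(c)^*
\qquad(c\in\A).
\end{equation}
Every $2$-positive extension of $\rho$ to $\B$, and in particular every
completely positive one, is equal to $\Phi$. Moreover, $T_n(x)\to\Phi(x)$ in
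norm for each $x\in\B_{sa}$.
\end{thm}

\begin{proof}
Let $x\in\B_{sa}$. Proposition~\ref{squeeze}, with $\alpha=\beta=0$, shows
that $\norm{T_n(x)+T_m(-x)}\to0$ as $n,m\to\infty$. Hence $(T_n(x))$ is a
Cauchy sequence of selfadjoint operators, and we call its limit $\Phi(x)$.
Passing to the limit in the proposition, we have for $k\le3$,
\[
\alpha\le\sum_{j=1}^kx_j\le\beta\quad\Longrightarrow\quad
\alpha\le\sum_{j=1}^k\Phi(x_j)\le\beta.
\]
The case $k=1$ shows that $\Phi(1)=I$, that $\Phi(x)\ge0$ when $x\ge0$, and
that $\norm{\Phi(x)}\le\norm{x}$. The pair $x,-x$ shows that $\Phi$ is odd,
and the triple $x,y,-x-y$ then shows that it is additive. Thus $\Phi$ is
additive and continuous, hence real linear, and
$\Phi(x+iy)=\Phi(x)+i\Phi(y)$ defines a unital positive map on $\B$.

To prove \eqref{schwarz}, let $c\in\A$. For $x=-c^*c$ we have
$c^*c+a_n^*a_n=n+o(1)$, so $C_2$-contractivity and \eqref{col} give
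\[
\rho(c)^*\rho(c)+T_n(-c^*c)\le o(1).
\]
For $x=cc^*$ we have $cc^*+b_nb_n^*=n+o(1)$, so $R_2$-contractivity and
\eqref{row} give
\[
\rho(c)\rho(c)^*-T_n(cc^*)\le o(1).
\]
Letting $n\to\infty$ yields both inequalities.

To see that $\Phi$ extends $\rho$, put $D=\Phi(c)-\rho(c)$. The first
inequality in \eqref{schwarz}, applied to $c+\lambda$, reads
\[
\Phi(c^*c)-\rho(c)^*\rho(c)+\bar\lambda D+\lambda D^*\ge0.
\]
This can hold for all $\lambda\in\mathbb C$ only if $\inp{Dh}{h}=0$ for all
$h\in\Hil$, so $D=0$.

For uniqueness, let $\Psi$ be a positive extension of $\rho$ with
$\Psi(c^*c)\ge\rho(c)^*\rho(c)$ for all $c\in\A$. Then
$\Psi(a_n^*a_n-n)\ge T_n(x)$. Positive maps are continuous, so
$\Psi(x)\ge\Phi(x)$ for every $x\in\B_{sa}$, and replacing $x$ by $-x$ gives
$\Psi=\Phi$.

Lastly, if $\Psi$ is a $2$-positive extension of $\rho$, then
\[
\begin{bmatrix}1&c\\c^*&c^*c\end{bmatrix}\ge0
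\quad\text{implies}\quad
\begin{bmatrix}I&\rho(c)\\ \rho(c)^*&\Psi(c^*c)\end{bmatrix}\ge0.
\]
This means that $\Psi(c^*c)\ge\rho(c)^*\rho(c)$, so $\Psi=\Phi$ by the
preceding paragraph.
\end{proof}

As in~\cite{PR}, the commutative case is a dilation theorem. We recall from
Stinespring~\cite{St} that a unital positive map $C(X)\to B(\Hil)$, with $X$
compact Hausdorff, has the form $V^*\pi(\cdot)V$ for an isometry $V$ and a
unital $*$-representation $\pi$ of $C(X)$. Combining this with
Theorem~\ref{extension} gives the following.

\begin{cor}[Foias--Suciu]\label{fs}
If $\A\subseteq C(X)$ is logmodular, then every $R_2$- and $C_2$-contractive
unital homomorphism of $\A$ into $B(\Hil)$ dilates to a unital
$*$-representation of $C(X)$.
\end{cor}

\section{Contractive Representations of Logmodular Algebras}
\label{contractive}

We now drop the row and column hypotheses, and let $\rho$ be any
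representation of a logmodular algebra $\A\subseteq\B$. The case $k=1$ of
Proposition~\ref{squeeze} uses only the contractivity of $\rho$, so each
sequence $(T_n(x))$ is still bounded. Fix a free ultrafilter on $\mathbb N$,
and for $x\in\B_{sa}$ let $\theta(x)$ be the limit of $T_n(x)$ along it in
the weak operator topology. We do not claim that $\theta$ is additive, but
it has the following property.

\begin{lemma}\label{monotone}
If $x,y\in\B_{sa}$ and $f\in\A$ satisfy $y+f+f^*\le x$, then
\[
\theta(y)+\rho(f)+\rho(f)^*\le\theta(x).
\]
\end{lemma}

\begin{proof}
Put $c_n=a_n(y)(1+f/n)\in\A$. Multiplying out, and using \eqref{col} and the
boundedness of $(T_n(y))$, we find that
\begin{align*}
c_n^*c_n&=n+y+f+f^*+o(1),\\
\rho(c_n)^*\rho(c_n)&=n+T_n(y)+\rho(f)+\rho(f)^*+o(1).
\end{align*}
Write $a_n=a_n(x)$. By the first line there are scalars
$0\le\epsilon_n\to0$ with $c_n^*c_n\le a_n^*a_n+\epsilon_n$. For large $n$
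we have $a_n^*a_n\ge n/2$, and so
$c_n^*c_n\le(1+2\epsilon_n/n)a_n^*a_n$. In other words,
$\norm{c_na_n^{-1}}^2\le1+2\epsilon_n/n$. Since $\rho$ is a contractive
homomorphism, $\rho(c_n)\rho(a_n)^{-1}$ obeys the same bound, whence
\[
\rho(c_n)^*\rho(c_n)\le(1+2\epsilon_n/n)(n+T_n(x))=n+T_n(x)+o(1).
\]
Compare this with the second line, cancel $n$, and pass to the limit along
the ultrafilter.
\end{proof}

To pass from $\theta$ to a linear map we average its increments. This is a
standard way of linearizing Lipschitz maps between Banach spaces, which goes
back to Pe{\l}czy\'nski~\cite{Pe}; see~\cite[Chapter~7]{BeL}. The only fact
required is that every abelian group $G$ has an invariant mean, that is, a
translation invariant state on $\ell^\infty(G)$~\cite{Day}.

\begin{thm}\label{positive}
Every representation $\rho:\A\to B(\Hil)$ of a logmodular algebra
$\A\subseteq\B$ extends to a positive map from $\B$ to $B(\Hil)$.
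\end{thm}

\begin{proof}
Lemma~\ref{monotone} with $f=0$ shows that $\theta$ preserves order.
Applying the lemma once with $f$ and once with $-f$ gives
\begin{equation}\label{translate}
\theta(y+f+f^*)-\theta(y)=\rho(f)+\rho(f)^*
\qquad(y\in\B_{sa},\ f\in\A).
\end{equation}
In particular $\theta(y+t)=\theta(y)+t$ for real $t$, and therefore
\[
-\norm{x}\le\theta(x+y)-\theta(y)\le\norm{x}\qquad(x,y\in\B_{sa}).
\]
Let $M$ be an invariant mean on the additive group $\B_{sa}$. The formula
\[
\inp{\Phi(x)h}{k}
=M\bigl(y\mapsto\inp{(\theta(x+y)-\theta(y))h}{k}\bigr)
\qquad(h,k\in\Hil)
\]
defines a selfadjoint operator $\Phi(x)$ of norm at most $\norm{x}$, which
is positive when $x\ge0$. Since $M$ is invariant and
\[
\theta(x+x'+y)-\theta(y)
=\bigl[\theta(x+(x'+y))-\theta(x'+y)\bigr]+\bigl[\theta(x'+y)-\theta(y)\bigr],
\]
we have $\Phi(x+x')=\Phi(x)+\Phi(x')$. As before, $\Phi$ is real linear and
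extends to a positive map on $\B$. By \eqref{translate},
$\Phi(f+f^*)=\rho(f)+\rho(f)^*$ for $f\in\A$. Combining this with the same
equation for $if$ gives $\Phi(f)=\rho(f)$.
\end{proof}

\begin{cor}
Every representation of a logmodular algebra $\A\subseteq C(X)$ dilates to a
unital $*$-representation of $C(X)$, and hence is completely contractive.
In particular, every representation of $H^\infty(\mathbb D)$ is completely
contractive.
\end{cor}

\begin{proof}
Apply Stinespring's theorem, as stated before Corollary~\ref{fs}, to the
extension given by Theorem~\ref{positive}. For the last assertion, recall
that $H^\infty(\mathbb D)$ is logmodular in the commutative $C^*$-algebra
$L^\infty(\mathbb T)$.
\end{proof}

Thus, for commutative $\B$, the row and column hypotheses of
Theorem~\ref{extension} hold for every representation. The same is true for
$\B=M_n$, by a result of Juschenko~\cite{Ju}. For general $\B$, a positive
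extension satisfying \eqref{schwarz} would force $\rho$ to be contractive on
all rows and columns, but we have not proved \eqref{schwarz} for the
extension in Theorem~\ref{positive}. This leaves the following problem.

\begin{ques}
Is every representation of a logmodular subalgebra of a noncommutative
$C^*$-algebra both $R_2$-contractive and $C_2$-contractive?
\end{ques}

\end{document}
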